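\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\link}[2]{\mathrm{Lk}(#1,#2)}
\newcommand{\real}{\mathbb{R}}

\begin{document}
\title{$K_9$ is intrinsically strongly linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{intrinsically strongly linked} if each of its embeddings in $\real^3$ contains two disjoint cycles whose linking number is at least $2$ in absolute value. We prove that $K_9$ has this property. In fact, every embedding of $K_9$ contains a link whose linking number is congruent to $2$ modulo $4$. It follows that $K_n$ is intrinsically strongly linked if and only if $n\geq 9$.

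The proof uses no computer search. It combines the Conway--Gordon--Sachs theorem with the characterisation of weakly linked pairs of complete graphs due to Di, Flapan, Johnson, Thompson and Tuffley.
\end{abstract}

\maketitle

\section{Introduction}

Conway and Gordon~\cite{CG} and Sachs~\cite{Sachs} proved that, however $K_6$ is embedded in $\real^3$, an odd number of its ten pairs of disjoint triangles have odd linking number. Thus six is the least $n$ for which $K_n$ must contain a link with nonzero linking number. In this paper we find the least $n$ for which $K_n$ must contain a link with linking number at least two. Embeddings are tame throughout.

\begin{defn}
Following~\cite{DFJTT}, disjoint cycles $C$ and $D$ in $\real^3$ are \emph{strongly linked} if $|\link{C}{D}|\geq2$. A graph is \emph{intrinsically strongly linked} if each of its embeddings in $\real^3$ contains a strongly linked pair of cycles.
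\end{defn}

Flapan, Naimi and Pommersheim~\cite{FNP} showed that every embedding of $K_{10}$ contains a cycle linking two disjoint cycles, and Flapan~\cite{Flapan} deduced that $K_{10}$ is intrinsically strongly linked. Fleming and Diesl~\cite{FD} showed that $K_{10}$ always contains a link with linking number $2$ modulo $4$. They left open the least number of vertices needed to force a nonzero even linking number. The route through three-component links stops at ten vertices, because $K_9$ has an embedding with no non-split three-component link~\cite{FNP}. Naimi and Pavelescu~\cite{NP} proved by computer that such links do occur in every \emph{straight-edge} embedding of $K_9$. Our main result concerns arbitrary embeddings.

\begin{thm}\label{thm:main}
Every embedding of $K_9$ in $\real^3$ contains disjoint cycles $C$ and $D$ with $\link{C}{D}\equiv2\pmod 4$.
\end{thm}

\begin{cor}\label{cor:main}
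The following are equivalent: $K_n$ is intrinsically strongly linked; every embedding of $K_n$ contains a link with nonzero even linking number; $n\geq9$.
\end{cor}

The corollary also needs an embedding of $K_8$ without strong links. To our knowledge the first of these is due to Fleming and Mellor~\cite{FM}. We include an easily checked example in Section~\ref{sec:K8}.

Our starting point is the work of Di, Flapan, Johnson, Thompson and Tuffley~\cite{DFJTT}, who determined all the ways in which two disjoint complete graphs can link without linking strongly. In Section~\ref{sec:stars} we derive local rules from their theorems for a hypothetical counterexample to Theorem~\ref{thm:main}. One of their patterns, which we call \emph{exceptional}, causes most of the difficulty. In Section~\ref{sec:exc} we describe its surroundings and turn the Conway--Gordon--Sachs theorem into a parity condition on them. Using this, we show in Section~\ref{sec:open} that two exceptional patterns cannot adjoin in a certain way, and in Section~\ref{sec:none} that the exceptional pattern does not occur at all. The proof is completed in Section~\ref{sec:proof}.

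Everything will be expressed in terms of the stars of~\cite{DFJTT}, taken without orientations. Special cases were used earlier in~\cite{FNP}. We write sets of vertices as words, identify a triangle with its vertex set, and use $+$ and $-$ for union and difference.

\begin{defn}
Let $\{p\},O,I$ be a partition of a set $W$ of at least four vertices. The \emph{star} $p|O|I=p|I|O$ on $W$ is the set of triangles $poi$ with $o\in O$ and $i\in I$. The sets $O$ and $I$ are its \emph{classes}. If a class is a singleton $\{q\}$, the star consists of all triangles in $W$ containing $pq$. It is then called a \emph{fan} and written $[pq]$. Otherwise it is \emph{proper}. An \emph{apex} of a star is a vertex lying in all of its triangles.
\end{defn}

\section{Stars in a counterexample}\label{sec:stars}

\emph{Until the end of Section~\ref{sec:proof} we fix an embedding of $K_9$ in which no link has linking number $2$ modulo $4$.} For disjoint triangles $X$ and $Y$ we write $X\sim Y$, and say that $X$ \emph{links} $Y$, if $\link XY$ is odd.

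The \emph{star of $X$ on $W$} is the set of triangles in $W$ that link $X$. We say for short that $X$ \emph{is} this star on $W$, or is \emph{empty} on $W$. If no $W$ is named, it is the complement of $X$, and we then write $X\colon p|O|I$. The \emph{faces} of a $4$-set $Q$ are the four triangles it contains. The star of a face is taken on the complement of $Q$, and a triangle in that complement \emph{links $Q$} if it links a face.

\begin{prop}\label{prop:patterns}
The triangles linking a given triangle form a star, if there are any. If a $4$-set has a nonempty face, then the stars of its nonempty faces form one of the following patterns:
\begin{itemize}
\item[(i)] two equal stars;
\item[(ii)] the three stars $[px]$, $[py]$, $p|xy|uv$;
\item[(iii)] the four fans $[px]$, $[py]$, $[pu]$, $[pv]$;
\item[(iv)] the three stars $p|xy|uv$, $x|py|uv$, $y|px|uv$.
\end{itemize}
\end{prop}

\begin{proof}
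For disjoint oriented triangles let $\lambda(X,Y)\in\{0,\pm1\}$ be congruent to $\link XY$ modulo $4$. Fix $X$, and orient the faces of a $4$-set disjoint from $X$ so that their sum is zero. Any two of them add up to a $4$-cycle, so $\lambda(X,\cdot)$ takes each of the values $\pm1$ at most once on them. The four values sum to zero modulo $4$, and hence sum to zero. Therefore, for disjoint complete subgraphs $G$ and $H$, the function $\lambda$ extends to an integer bilinear form on $H_1(G)\times H_1(H)$ congruent to the linking form modulo $4$.

On a pair of cycles $\lambda$ is never $\pm2$. Any cycle of length at least four is the sum of a shorter cycle and a triangle. Induction on length gives $|\lambda|\leq1$, first when one cycle is a triangle and then in general. Any integer bilinear form is the linking form of some embedding of $G\sqcup H$, as one sees by clasping edges outside spanning trees. The proposition now follows from~\cite[Theorem 2.1]{DFJTT} for $K_3$ and $K_6$, and from~\cite[Theorem 4.1]{DFJTT} for $K_4$ and $K_5$. Case (B1) of the latter gives (i)--(iii), and case (B2) gives (iv).
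\end{proof}

A $4$-set with pattern (iv) is \emph{exceptional}, and $u,v$ are its \emph{poles}. We will use the following consequences without comment.
\begin{itemize}
\item The triangles linking a given triangle have a common vertex.
\item A triangle linking a $4$-set links exactly two faces.
\item In patterns (i)--(iii) the nonempty faces have a common apex.
\item In pattern (iv) the poles form a class of each nonempty face, and every triangle linking the set contains exactly one pole.
\end{itemize}

Suppose $X\sim T$ and $x\notin X+T$. There is a unique $t\in T$ with $X\sim T-t+x$. We call it the \emph{$x$-value} of $X$ at $T$. The three values of $X$ at $T$ determine the star of $X$: an apex is a vertex of $T$ that is not a value, and each $x$ lies in the same class as its value. In particular \emph{the three values are not all distinct}.

For the rest of this section let $T\colon p|O|I$ be proper, with $O=oo'$ and $I=ijk$. Write $T=tt't''$ and $S=O+I$. The letters may be assigned within each set in any order. All values are taken at $T$.

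\begin{lem}[The square of $T$ at $k$]\label{lem:square}
The $k$-values of $poi$, $poj$, $po'i$, $po'j$ satisfy one of the following.
\begin{enumerate}
\item They are equal, and $T+k$ has pattern \textup{(i)}.
\item They are not constant and depend only on the vertex from $ij$. Either $T+k$ has pattern \textup{(ii)} and is linked by $pij$, or it is exceptional with poles $o,o'$.
\item They are not constant and depend only on the vertex from $O$. Either $T+k$ has pattern \textup{(ii)}, with fans $[po]$, $[po']$, and is linked by $poo'$; or it is exceptional with poles $i,j$, and is linked by $oo'i$ and $oo'j$.
\end{enumerate}
If a triangle in $S$ links $T+k$, then $T+k$ is exceptional.
\end{lem}

\begin{proof}
The face $T$ of $T+k$ is $p|oo'|ij$. These are the ways of completing it to a pattern.
\end{proof}

Let $xy\neq O$ be a pair in $S$, and let $Q_{xy}$ be the complement of $T+xy$. Exactly two faces $X_1,X_2$ of $Q_{xy}$ link $T$. We call the other two the \emph{side triangles} of $T$ at $xy$.

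\begin{lem}\label{lem:side}
Let $Y$ denote a side triangle at $xy$.
\begin{enumerate}
\item On $T+xy$, and up to exchanging $x$ and $y$, the triangle $Y$ is empty, $[xt]$, $t|xy|t't''$ or $x|yt|t't''$. It is never $[xy]$. In the case $x|yt|t't''$ we call $Y$ \emph{twisted} at $xy$.
\item Some $Y$ is nonempty on $T+x$ if and only if $X_1,X_2$ have different $x$-values $t',t''$. This $Y$ is then unique, and is $[xt]$ on $T+x$.
\item In the situation of \textup{(2)}, $Y$ is $x|yt|t't''$ if and only if $X_1$ has $y$-value $t$. Then $Q_{xy}$ is exceptional with poles $y,t$.
\item If $X_1$ has $y$-value $t$ and $Y\sim txy$, then $Y$ is twisted with apex $y$.
\item If the $x$-value and $y$-value of $X_1$ differ, then $X_2$ has the same $x$-value or the same $y$-value as $X_1$.
\item On $T+O$ the triangle $I$ is empty or $[oo']$.
\end{enumerate}
\end{lem}

\begin{proof}
The stars in (1), together with $[xy]$, are all those not containing $T$. The fan $[xy]$ shares no apex with $X_1$, so it does not occur.

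If both side triangles were nonempty on $T+x$, then $Q_{xy}$ would have pattern (iii). But then one of its faces would have apex $y$, and so be empty on $T+x$. Now (2) follows because each triangle of $T+x$ links an even number of faces.

If $Y$ is $x|yt|t't''$, it shares no apex with $X_1$. So the pattern is (iv), and the poles are $y,t$ because the other two apices lie in $T$. Hence $X_1$ has $y$-value $t$. Conversely, suppose $X_1$ has $x$-value $t'$ and $y$-value $t$. Its only apex is $t''$, which is not an apex of $X_2$. So the pattern is (iv), with third face $x|yt|t't''$. This proves (3), and (4) follows from (1)--(3).

In (5) the face $X_1$ is proper, and the claim is read off from patterns (i), (ii) and (iv). Finally, the face $T$ of $T+o$ is $[po']$, so every triangle linking $T+o$ contains $p$ or $o'$. Thus $I$ is empty on $T+o$, and likewise on $T+o'$, which gives (6).
\end{proof}

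We call $T$ \emph{hinged} if $I$ is $[oo']$ on $T+O$.

\begin{lem}\label{lem:G}
\begin{enumerate}
\item If $pjk\sim oo'i$, then the star of $pjk$ has one of the forms
\[
[oo'],\qquad o|o't|it't'',\qquad o|o't't''|it,\qquad i|ot|o't't''.
\]
\item If $pjk\not\sim oo'i$, and $pjk$ is $[oo']$ or $o|o't|t't''$ on $T+O$, then it is the latter and $pjk\colon o|o'ti|t't''$. In particular it is twisted at $oi$.
\end{enumerate}
\end{lem}

\begin{proof}
The triangle $pjk$ is a side triangle at $oi$ and at $o'i$. In each part, any other candidate is $[oi]$ on $T+oi$ or $[o'i]$ on $T+o'i$.
\end{proof}

\begin{lem}\label{lem:count}
\begin{enumerate}
\item An odd number of the four relations $poo'\sim I$ and $p+I-x\sim O+x$, for $x\in I$, hold.
\item Suppose that $T$ is not hinged and no side triangle contained in $S$ is twisted. Then for some $o\in O$ the set $T+o$ has pattern \textup{(iii)} with common apex $o'$.
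\end{enumerate}
\end{lem}

\begin{proof}
By the Conway--Gordon--Sachs theorem every $6$-set contains an odd number of linked pairs. A triangle $poi$ links $T$, so it links no triangle in $S$. Applying the theorem to $p+S$ gives (1).

For (2) apply it to $t+S$. We have $I\not\sim too'$. For $xy\neq O$, Lemma~\ref{lem:side}(1) shows that $S-xy$ links $txy$ precisely when exactly one of the following holds: it is $[xt]$ on $T+x$; it is $[yt]$ on $T+y$. So for some $x\in S$, an odd number of triangles in $S-x$ are $[xt]$ on $T+x$.

Consider the triangles missing $p$ that link $T+x$. If $p$ is a common apex there are none. Otherwise, in patterns (ii) and (iv) there are two, and they link the same two faces. Hence the pattern is (iii), and the common apex is not $p$. The face $T$ is then a fan, so $x\in O$.
\end{proof}

\section{Exceptional sets}\label{sec:exc}

We label an exceptional set $Q=aABC$ and its complement $123zw$ so that the faces
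\[
T_1=aBC,\qquad T_2=aAC,\qquad T_3=aAB
\]
are $1|23|zw$, $2|13|zw$, $3|12|zw$ respectively. We call $a$ the \emph{centre} and $123$ the \emph{equator}. The pairs $(A,1)$, $(B,2)$, $(C,3)$ are the \emph{indices} $1,2,3$. Every definition and statement below applies equally after permuting the indices or exchanging the poles $z,w$.

Index $1$ is \emph{polar} if $T_1\colon1|23|Azw$, and \emph{equatorial} if $T_1\colon1|zw|23A$. Note that the exceptional set in Lemma~\ref{lem:square}(3) always has a polar index.

The triangle $23z$ links $aAB$ and $aAC$. Put $r_1^z=0$, $+$ or $-$ according as, in its star, the vertex $1$ lies in the class of $B$ and $C$, of $a$, or of $A$. Define $s_1^z$ in the same way from the position of $w$. Since there is an apex, $\{r_1^z,s_1^z\}\neq\{+,-\}$. Moreover
\begin{equation}\label{eq:plus}
23z\sim1Aw\iff\text{exactly one of $r_1^z,s_1^z$ is $+$.}
\end{equation}

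\subsection*{Caps}
The \emph{cap} at $z$ is the $4$-set $123z$. On $Q$ its faces $23z$, $13z$, $12z$ are $[aA]$, $[aB]$, $[aC]$, and $123$ is empty. There are three possibilities, which we record in a symbol $\mu_z$.
\begin{itemize}
\item $\mu_z=0$: pattern (iii) with common apex $a$. Every $s_i^z$ is $0$, and $123$ is $[aw]$ on $Q+w$.
\item $\mu_z=m\in\{1,2,3\}$: pattern (ii) with common apex $a$. Here $s_m^z=-$ and the other two $s_i^z$ are $0$.
\item $\mu_z=*$: pattern (iv) with poles $a,w$. Every $s_i^z$ is $+$. We call such a cap \emph{open}.
\end{itemize}
In the last two cases $123$ is empty on $Q+w$. Put $\varphi=1$ if $123\sim Azw$, and $\varphi=0$ otherwise. The star of the equator is then as follows.
\begin{equation}\label{eq:equator}
\begin{array}{lcc}\toprule
 &\varphi=0&\varphi=1\\ \midrule
\mu_z\neq0,\ \mu_w\neq0&\text{empty}&[zw]\\
\mu_z\neq0,\ \mu_w=0&[az]&z|aw|ABC\\
\mu_z=\mu_w=0&a|zw|ABC&\\ \bottomrule
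\end{array}
\end{equation}

\subsection*{Arrows}
Consider the $4$-set $23zw$. If $r_1^z=r_1^w$ it has pattern (i), so $2zw$ and $3zw$ are empty on $Q+1$. Otherwise exactly one of them, $kzw$ say, is nonempty there, and we draw an \emph{arrow} $1\to k$. The arrow is of \emph{kind} I, II or III according as $\{r_1^z,r_1^w\}$ is $\{0,+\}$, $\{0,-\}$ or $\{+,-\}$. On $Q+1$ the triangle $kzw$ is then $[1A]$, $[1a]$ or $1|aA|BC$ respectively. Index $1$ is \emph{split} if exactly one of $r_1^z,r_1^w$ is $+$, that is, if an arrow of kind I or III leaves it.

Put $\psi_3=1$ if $3zw\sim12C$, and $\psi_3=0$ otherwise. The star of $3zw$ is as follows.
\begin{equation}\label{eq:H}
\begin{array}{lcc}\toprule
\text{arrows into $3$}&\psi_3=0&\psi_3=1\\ \midrule
\text{none}&\text{empty}&[12]\\
1\to3\text{ of kind I}&[1A]&1|2A|aBC\\
1\to3\text{ of kind II}&[1a]&1|2a|ABC\\
1\to3\text{ of kind III}&1|aA|2BC&1|BC|2aA\\
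1\to3\text{ and }2\to3&a|12|ABC&\\ \bottomrule
\end{array}
\end{equation}
In the last row the apex can only be $a$, so \emph{two arrows with the same target are both of kind} II.

\begin{lem}\label{lem:types}
\begin{enumerate}
\item If $1$ is equatorial, then $r_1^z=+$ if and only if $\mu_z=*$.
\item If $1\to3$ and $1$ is polar and split, then $\psi_3=1$.
\item If $1\to3$ and $\psi_3=1$, then $2$ is equatorial.
\item If $3zw\colon[12]$, then $1$ and $2$ are equatorial and $3$ is polar.
\item If $123\colon[zw]$, then all indices are equatorial.
\end{enumerate}
\end{lem}

\begin{proof}
If $1$ is equatorial then $1Aw\sim T_1$, so $1Aw\not\sim23z$, and \eqref{eq:plus} gives (1). If $1$ is polar then $12A\sim T_1$, so $12A\not\sim3zw$. Likewise $12B\not\sim3zw$ if $2$ is polar. With \eqref{eq:H} this gives (2), (3) and the first part of (4). If $3$ is equatorial, then $3zw$ is a side triangle of $T_3$ at $12$. If $i$ is polar, then $123$ is a side triangle of $T_i$ at $zw$. The rest follows from Lemma~\ref{lem:side}(1).
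\end{proof}

\begin{lem}[Parity]\label{lem:parity}
The number of open caps plus $\varphi+\psi_1+\psi_2+\psi_3$ is odd.
\end{lem}

\begin{proof}
We count the linked pairs in $a123zw$ modulo $2$. Let $e$ be the number of arrows of kinds II and III. We have $23z\sim1aw$ if and only if exactly one of $r_1^z,s_1^z$ is $-$. So the six pairs of this form contribute $e$ plus the number of caps with $\mu\in\{1,2,3\}$. By \eqref{eq:equator}, the pair $123$, $azw$ contributes $\varphi$ plus the number of caps with $\mu=0$. By \eqref{eq:H}, the three pairs of the form $3zw$, $12a$ contribute $e+\psi_1+\psi_2+\psi_3$. There are two caps, and the total is odd.
\end{proof}

\begin{lem}\label{lem:derived}
Suppose that $1\to3$ and that $2$ is equatorial. Then the \emph{derived set} $1aAC$ is exceptional, with poles $3,B$, and its index $(1,2)$ is polar. According as the arrow is of kind \textup{I}, \textup{II} or \textup{III}:
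\begin{enumerate}
\item the centre of the derived set is $A$, $a$ or $C$;
\item the star of $2zw$, if nonempty, is $3|AB|1aC$, $[3a]$ or $[3C]$.
\end{enumerate}
If $r_1^z=+$ and $r_1^w=0$, then moreover $1aA\colon w|3B|2Cz$.
\end{lem}

\begin{proof}
The triangle $3zw$ links $1aAC=T_2+1$, and is $[1A]$, $[1a]$ or $[1C]$ on it. Lemma~\ref{lem:square} gives the first assertion and (1). The equator of the derived set is $2zw$. Comparing \eqref{eq:equator} for the derived set with \eqref{eq:H} for $Q$, in which there is no arrow $1\to2$, gives (2).

In the last case $1aA$ links $23w$ and $3zw$, so as a face of the derived set it is $w|3B|2z$. If $C$ were in the class of $3$, then $1aAB$ would have the face $w|3C|2z$ together with the face $T_3$, which is $[23]$ or $3|2C|zw$. This fits no pattern.
\end{proof}

\begin{lem}\label{lem:M}
Suppose that $123\colon z|aw|ABC$ and that $3$ is polar. Then $13C\sim ABw$, $13C\sim Bzw$, $23C\sim Azw$, and $\mu_z\neq3$.
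\end{lem}

\begin{proof}
As a side triangle of $T_3$ at $zw$, the equator is $z|aw|AB$. So $13C$ and $23C$ have $w$-value $a$. By the square of $T_3$ at $w$, the $w$-values of $13z$ and $23z$ agree, and so $\mu_z\neq3$. Since $\mu_w=0$, the $z$-values of $13w$ and $23w$ are $A$ and $B$. By the square at $z$, so are those of $13C$ and $23C$. The links follow.
\end{proof}

\section{Exceptional sets with an open cap}\label{sec:open}

\begin{thm}\label{thm:open}
No exceptional set has an open cap.
\end{thm}

We prove this by a series of lemmas. Call an exceptional set an \emph{end set} if it has one open cap, and an \emph{inner set} if it has two. \emph{Throughout this section $\mu_z=*$.}

The cap $Q'=123z$ is exceptional, with centre $z$, equator $ABC$, poles $a,w$, and indices $(1,A)$, $(2,B)$, $(3,C)$. Its cap at $a$ is $Q$. The roles of $Q$ and $Q'$ are exchanged by $a\leftrightarrow z$, $A\leftrightarrow1$, $B\leftrightarrow2$, $C\leftrightarrow3$. We write $r_i,s_i$ for $r_i^w,s_i^w$, and $r_i',s_i'$ for the corresponding symbols of $Q'$. The latter describe the stars of $BCw$, $ACw$ and $ABw$.

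Index $i$ is polar in $Q'$ if $r_i^z=+$, and equatorial in $Q'$ if $r_i^z=0$. The same holds with $Q$ and $Q'$ exchanged. By Lemma~\ref{lem:types}(1), \emph{no index is equatorial in both sets}.

\begin{lem}\label{lem:allpolar}
If all indices of $Q$ are polar, then $Q$ is an end set, $\varphi=0$, and no index is split.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:types} every $\psi_k$ is $0$, no index is split, and the equator is not $[zw]$. If both caps were open we would have $\varphi=0$, contrary to Lemma~\ref{lem:parity}. So $Q$ is an end set, and the same lemma gives $\varphi=0$.
\end{proof}

\begin{lem}\label{lem:both}
Suppose that $Q$ and $Q'$ are end sets, and that $3$ is polar and not split in both. After exchanging the indices $1$ and $2$ if necessary:
\begin{enumerate}
\item $1$ is equatorial in $Q$, and $2$ is equatorial in $Q'$;
\item $\mu_w\neq0$;
\item $2$ is split in $Q$, or $1$ is split in $Q'$.
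\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses give
\[
12z\colon C|AB|3aw,\qquad 12w\colon C|3a|ABz,\qquad ABw\colon3|Cz|12a.
\]
Thus $12w$ links $aCz$ and $3Cz$, while $ABw$ links $3aC$ and $3az$. So $3aCz$ has pattern (iii) with common apex $w$. We may assume that its face $3aC$ is $[Aw]$. The faces $aCz$ and $3Cz$ are $[1w]$ and $[2w]$ in some order.

The full star of $3aC$ is not $[Aw]$, because it is a side triangle of $12z$ at $Aw$. It is not $w|Az|12B$, since $3aC\sim1zw$ would give an arrow $3\to1$, whereas $r_3^z=r_3^w$. Hence
\[
3aC\colon A|zw|12B.
\]
As a face of $3aBC$ this is $A|zw|12$, so the face $T_1$ cannot be $[12]$. Thus $1$ is equatorial in $Q$. Symmetrically, if the face $3Cz$ is $[iw]$ then $i$ is equatorial in $Q'$. So $i=2$ and $3Cz\colon2|aw|1AB$. This proves (1).

The face $aCz$ is therefore $[1w]$. If $\mu_w=0$ then also $aCz\sim123$, so $aCz$ is $1|2B|3w$ as a face of $aACz$. But $2$ is polar in $Q$, so the face $T_2$ is $2|13|Bw$. This fits no pattern, which proves (2).

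Suppose (3) fails, so that $r_2,r_1'\in\{0,-\}$. The situation is symmetric under $a\leftrightarrow z$, $A\leftrightarrow2$, $B\leftrightarrow1$, $C\leftrightarrow3$. The triangle $2aB$ links $13z$ and $3Cz$. If $r_2=0$ it also links $13w$, and hence $3Cw$. Symmetrically, if $r_1'=0$ then $1Az\sim3Cw$. As $2aB$ and $1Az$ are disjoint, we may assume that $r_2=-$.

At $T_1$ the $2$-values of $13z$ and $13w$ are then $C$ and $B$. By the square, so are those of $1Az$ and $1Aw$. Both of these link $3aC$, where their $2$-values are therefore $C$ and $3$. But the $2$-value of $ABw$ at $3aC$ is $a$. So the square of $3aC$ at $2$ has three different values, a contradiction.
\end{proof}

\begin{lem}\label{lem:twoeq}
An end set has at most one equatorial index.
\end{lem}

\begin{proof}
Suppose that $1$ and $2$ are equatorial in the end set $Q$. Both are split, so the arrows of $Q$ have distinct targets.

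If an arrow leaves $3$, we may assume that $1\to3\to2\to1$. By Lemma~\ref{lem:derived}(2), one of $1\to3$ and $3\to2$ is of kind I and the other of kind III. If $3$ were equatorial, the kinds would alternate around a cycle of length three. So $3$ is polar, and by Lemma~\ref{lem:types}(2) the star of $2zw$ is not $[3C]$. Thus $1\to3$ is of kind I and $3\to2$ is of kind III, whence $r_3^z=+$. If no arrow leaves $3$, then $3$ is polar by Lemma~\ref{lem:types}(1).

\subsection*{Case 1: $r_3^z=+$}
All indices of $Q'$ are polar, so Lemma~\ref{lem:allpolar} applies to $Q'$. If no arrow of $Q$ leaves $3$, this contradicts Lemma~\ref{lem:both}(1). Otherwise Lemma~\ref{lem:derived} gives $1aA\sim BCw$. By \eqref{eq:plus} for $Q'$, one of $r_1',s_1'$ is $+$. But $s_1'\neq+$ because $Q'$ is an end set, and $r_1'\neq+$ because $1$ is equatorial in $Q$ and not split in $Q'$.

\subsection*{Case 2: $r_3^z=0$}
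Then $r_3=0$ too, so $3aC$ links $12z$ and $12w$, and has $1$ or $2$ as an apex. We may assume that $3aC\not\sim1Az$. We claim that this forces $r_1=s_1=-$.

The square of $T_1$ at $2$ gives $1Az\sim2BC$, because $13z$ has $2$-value $a$ and $13w$ does not. In the same way the square of $T_2$ at $1$ gives
\begin{equation}\label{eq:2B}
2Bz\sim1AC,\qquad 2Bw\sim\begin{cases}1aA&\text{if $r_1=0$},\\ 1aC&\text{if $r_1=-$}.\end{cases}
\end{equation}
In the square of $12z\colon C|aw|3AB$ at $A$, the triangle $aBC$ has value $2$ and $3aC$ does not. So $BCw$ has value $2$, that is, $BCw\sim1Az$. It follows that the face $1Az$ of $1aAz$ is $[BC]$ or $B|2w|3C$.

Unless $r_1=s_1=-$, the triangle $23w$ links $1aAz$. So do $2BC$ and $BCw$, and these three have no common vertex. Then $1aAz$ is exceptional with poles $3,C$. If $r_1=0$ this contradicts $2Bw\sim1aA$. If $r_1=-$ and $s_1=0$, then $23w\colon a|1A|BCz$, and the faces $aAz$ and $1az$ are $2|3C|Bw$ and $w|3C|2B$ in some order. Their $B$-values at $23w$ are $w$ and $2$, while that of $aAC$ is $3$. This contradicts Lemma~\ref{lem:square}, and proves the claim.

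Thus $\mu_w=1$ and $s_2=0$. The claim with the indices $1$ and $2$ exchanged shows that $3aC\sim2Bz$, and hence also $3aC\sim2Bw$. The arrow leaving $1$ is of kind III.

If $1\to2$, then $2zw\colon1|aA|3BC$ by Lemma~\ref{lem:types}(3). By \eqref{eq:2B}, the $B$-values of $1aC$ and $1AC$ at $2zw$ are $z$ and $w$. The square gives $13A\sim2Bz$. Now $2Bz$ links $13A$, $3aC$ and $aAC$, which have no common vertex.

If $1\to3$, the face $1aC$ of the derived set is $w|3B|2z$. Since $ABw\sim23z$ we have $ABw\not\sim1aC$, so $1aC\colon w|2z|3AB$. Thus $1aC$ links $2Aw$ and $2Bw$, while $13z$ links $2AB$ and $ABw$. So $2ABw$ has pattern (iii) with common apex $1$. This contradicts $3aC\sim2Bw$.
\end{proof}

\begin{lem}\label{lem:endpsi}
If $Q$ is an end set with $\psi_3=1$, then $\mu_w=0$, the equator is $z|aw|ABC$, and $3$ is polar and not split.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:types} and~\ref{lem:twoeq} we may assume that $1\to3$ and that $2$ is the only equatorial index. Index $2$ is split, so its arrow is $2\to1$, and it is the only arrow into $1$. Lemma~\ref{lem:types} now shows that $\psi_1=\psi_2=0$ and that $3$ is not split. By parity $\varphi=1$, and we finish with \eqref{eq:equator} and Lemma~\ref{lem:types}(5).
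\end{proof}

\begin{lem}\label{lem:inner}
There is no inner set.
\end{lem}

\begin{proof}
Let $Q$ be inner, with caps $Q'=123z$ and $Q''=123w$. By Lemma~\ref{lem:allpolar} it has an equatorial index, and this index is polar in both caps.

\subsection*{Step 1: Each cap has an equatorial index}
Suppose $Q'$ has none, and apply Lemma~\ref{lem:allpolar} to it. If its cap $ABCw$ had symbol $0$, then $ABC\colon[az]$, contrary to Lemma~\ref{lem:types}(5) for $Q''$. So we may assume that $s_1'=-$. Then $r_1'\neq+$. As $1$ is not split in $Q'$, it is equatorial in $Q$.

Now $23z\colon A|BC|1aw$, and $BCw$ links $2az$ and $3az$. Thus $23az$ is exceptional, with centre $z$, poles $1,w$ and equator $ABC$. Its cap $ABCw$ has pattern (ii). Its cap $1ABC$ is open, because it is linked by $23w$, which misses the centre. Finally $1Aw\sim aBC$, which says that $\psi=1$ at its index $(a,A)$. This contradicts Lemma~\ref{lem:endpsi}.

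\subsection*{Step 2: Some inner set has exactly two equatorial indices}
By Step 1 no inner set has three. Suppose that $2$ is the only equatorial index of $Q$. By Lemma~\ref{lem:types}, $\varphi=0$ and $\psi_1+\psi_2+\psi_3$ is the number of split indices. So exactly one of $1$ and $3$ is split, that is, equatorial in exactly one cap. By Step 1 the other is equatorial in both caps. Hence one cap has two equatorial indices, and it is inner by Lemma~\ref{lem:twoeq}.

We may thus assume that $1$ and $2$ are equatorial in $Q$. By Step 1, $r_3^z=r_3^w=0$. There are no arrows, so $123$, $1zw$ and $2zw$ are empty, and by parity $3zw\colon[12]$.

\subsection*{Step 3: If $3aC\not\sim1Az$, then $12A\colon[zw]$}
The triangle $3aC$ links $12z$ and $12w$, so also $3aC\not\sim1Aw$. As in Case 2 of Lemma~\ref{lem:twoeq}, the squares of $12z$ and $12w$ at $A$ give $BCw\sim1Az$ and $BCz\sim1Aw$. So every $z$-value and every $w$-value at $T_1$ is $a$.

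Apply Lemma~\ref{lem:G}(1) to $12A\sim3zw$. By Lemma~\ref{lem:side}(2), $12A$ is empty on $T_1+z$ and $T_1+w$, which excludes the second and third forms. The fourth is twisted at exactly one of $3z$ and $3w$, contrary to Lemma~\ref{lem:side}(3).

\subsection*{Step 4: The contradiction}
Since $3aC$ has $1$ or $2$ as an apex, we may assume that $3aC\not\sim1Az$. In $123A$ the face $12A$ is $[zw]$, the face $123$ is empty, and $23A$ is empty or $[zw]$. So the pattern is (i). By Lemma~\ref{lem:G}(2) the second face is not $13A$, and so $T_1$ is hinged. As $1zw$ is empty, the star of $23A$ is $z|1w|aBC$ or $w|1z|aBC$.

If $Q'$ were inner, then $BCw\sim1Az$ would give $BCw\colon1|az|23A$. This side triangle of $23A$ at $1a$ would violate Lemma~\ref{lem:side}(1). So $Q'$ is an end set, and likewise so is $Q''$.

The squares of $T_3$ at $z$ and $w$ show that $13C$ and $23C$ have equal $z$-values and equal $w$-values. So the side triangle $12C$ is empty on $T_3+zw$, and has apex $3$. It links $3zw$, and therefore $3az$ or $3aw$. If a polar index of $Q'$ or $Q''$ were split, Lemma~\ref{lem:endpsi} would give $ABC\colon a|zw|123$. Both $ABCw$ and $ABCz$ would then have symbol $0$, so that $3az\sim ABw$ and $3aw\sim ABz$. This is impossible, as $ABw$ and $ABz$ miss $12C$. So index $2$ is split in neither cap. As it is equatorial in $Q$, this means that $12B$ links neither $ACw$ nor $ACz$.

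At $T_2$, the $z$-value of $12w$ and the $w$-value of $12z$ are $a$. By Lemma~\ref{lem:side}(2) and the last paragraph, $12B$ is empty on $T_2+z$ and $T_2+w$. If $3aC\sim2Bz$, it is also empty on $T_2+3$, and Lemma~\ref{lem:G}(1) gives $12B\colon[zw]$. If $3aC\not\sim2Bz$, Step 3 gives the same conclusion. So $T_2$ is hinged too. Then $Czw$ links $12A$, $23A$ and $13B$, which have no common vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Lemma~\ref{lem:inner}, $Q$ and $Q'$ are end sets. Suppose that $\psi_3=1$ in $Q$. Lemmas~\ref{lem:endpsi} and~\ref{lem:M} give $ABw\sim13C$, that is, $r_3'=+$. So $3$ is not split in $Q'$, and it is polar there by Lemma~\ref{lem:types}(1). Now Lemma~\ref{lem:both}(2) contradicts $\mu_w=0$.

Hence every $\psi_k$ vanishes in both sets, and no polar index is split. By Lemma~\ref{lem:twoeq} some index, say $3$, is polar in both. The indices named in Lemma~\ref{lem:both}(3) are polar by part (1), so we have a contradiction.
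\end{proof}

\section{Exceptional sets with no open cap}\label{sec:none}

\begin{thm}\label{thm:none}
There is no exceptional set.
\end{thm}

By Theorem~\ref{thm:open}, no symbol $s$ is $+$, and no symbol $r$ at an equatorial index is $+$. Also \emph{there is no arrow of kind} III. Indeed, if $1\to3$ were one, then $1$ would be polar and so $2$ equatorial. The set $23zw$ would be exceptional with equator $1aA$ and poles $B,C$, and the derived set would be an open cap of it.

\begin{lem}\label{lem:phi}
If $Q$ has a polar index, then $\varphi=0$.
\end{lem}

\begin{proof}
Otherwise we may assume that $123\colon z|aw|ABC$. By Lemma~\ref{lem:M} the index $\mu_z$ is equatorial. Say $1$ is equatorial and $3$ is polar, so that $Azw\sim23C$.

As $Azw$ is a side triangle of $T_1$ at $23$, we can write $23=xy$ so that it is $[xC]$ or $x|yt|t't''$ on $T_1+23$. It links $T_1+x$, which is thus exceptional with poles $A,y$. So $yzw$ links $T_1+x$, and $x\to y$. If $Azw$ were twisted, $1Azw$ would be exceptional with the open cap $T_1+x$. Hence $Azw$ is $[xC]$, and $T_1+x$ has centre $C$.

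By Lemma~\ref{lem:derived} the arrow is $3\to2$, it is of kind I, and $1zw$ is empty. So $\psi_2=1$ and $\psi_1=0$, and by parity $\psi_3=1$. There is no arrow $2\to3$, since by Lemma~\ref{lem:derived} it would make $Azw$ link $T_1+2$. So $2$ is equatorial by Lemma~\ref{lem:types}. The same argument, applied to $Bzw\sim13C$, now gives $3\to1$. But only one arrow leaves $3$.
\end{proof}

\begin{lem}\label{lem:spiral}
If $Q$ has a polar index and $\psi_k=1$, then no arrow enters $k$.
\end{lem}

\begin{proof}
Suppose that $1\to3$ and $\psi_3=1$, so that $2$ is equatorial. Consider the polar index $(1,2)$ of the derived set. By \eqref{eq:H}, its symbol $r$ at the pole $3$ is $+$. If its symbol $r$ at the pole $B$ were $+$, then \eqref{eq:plus} would give $Bzw\sim123$, contrary to Lemma~\ref{lem:phi}. So that symbol is $0$.

Call a labelling of an exceptional set \emph{spiral} if $1$ is polar, $r_1^z=+$, $r_1^w=0$ and $1\to3$. We have shown that the derived set has a spiral labelling. A spiral labelling has $\psi_3=1$, so the argument repeats, and gives an infinite sequence of spiral labellings.

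In a spiral labelling we have
\begin{equation}\label{eq:spiral}
aAC\colon2|zw|13B,\qquad 23z\colon A|1a|BCw,\qquad 1aA\colon w|3B|2Cz.
\end{equation}
By Lemma~\ref{lem:derived} the triangle $2zw$ is empty. So $\psi_2=0$, by parity $\psi_1=0$, and $3$ is not split. The derived set has centre $A$ and indices $(1,2)$, $(a,z)$, $(C,w)$. Depending on the target of the arrow leaving $(1,2)$, the next labelling is obtained by one of two steps:
\[
\begin{array}{l|ccccccccc}
\text{label}&a&A&B&C&1&2&3&z&w\\ \hline
\text{its vertex after step }\mathsf P&A&1&C&a&2&w&z&3&B\\
\text{its vertex after step }\mathsf R&A&1&a&C&2&z&w&3&B
\end{array}
\]
The last star of \eqref{eq:spiral}, read in the next labelling, gives
\begin{equation}\label{eq:12A}
12A\colon B|Cz|3aw\ \text{ before a step $\mathsf P$},\qquad 12A\colon B|aw|3Cz\ \text{ before a step $\mathsf R$}.
\end{equation}
In both cases $12A$ has $z$-value $C$ at $T_1$. If $\mu_w=1$, then $12w$ and $13w$ would have $z$-values $B$ and $C$, and the square would give $12A$ the value $B$. So $s_1^w=0$ and
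\begin{equation}\label{eq:23w}
23w\colon[aA].
\end{equation}

We make three observations about the steps.
\begin{itemize}
\item The stars of $23w$ and $23z$ show that $r_3^z=0$ after $\mathsf P$, and $r_3^z=-$ after $\mathsf R$. As $3$ is not split, $r_3^w\neq+$ after either step.
\item Before $\mathsf R$, the triangle $12A$ has $3$-value $C$ and $w$-value $a$ at $T_1$. The $w$-value of $12z$ is not $a$, so its $3$-value is $C$ by Lemma~\ref{lem:side}(5). That is, $r_3^z=-$. Hence $\mathsf R$ cannot follow $\mathsf P$.
\item Before two consecutive steps $\mathsf P$, reading \eqref{eq:12A} in the intermediate labelling gives $12w\colon C|3a|ABz$. That is, $r_3^w=+$.
\end{itemize}
Therefore every step after the first is $\mathsf R$. Work in the second labelling of the sequence. Then \eqref{eq:spiral} and \eqref{eq:23w} remain true under every power of the permutation $(a\;A\;1\;2\;z\;3\;w\;B)$. Applying its second, fifth and sixth powers to the star of $aAC$ gives
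\[
12C\colon3|aw|ABz,\qquad 3Cw\colon a|2A|1Bz,\qquad BCw\colon A|1z|23a.
\]
So $12C$ links $3aA$ and $3az$, while $BCw$ links $aAz$ and $3Az$. Hence $3aAz$ has pattern (iii) with common apex $C$. But $aAz$ links $3Cw$, $BCw$ and $23w$, and therefore links $2Bw$, which misses $C$.
\end{proof}

Suppose now that $Q$ has a polar index. By Lemmas~\ref{lem:types}, \ref{lem:parity}, \ref{lem:phi} and~\ref{lem:spiral}, this index is unique, and if it is $3$ then
\begin{equation}\label{eq:last}
3zw\colon[12],\qquad\varphi=\psi_1=\psi_2=0,\qquad\text{no index is split}.
\end{equation}

\begin{lem}\label{lem:last}
Suppose that $3$ is polar. Then $\mu_z\neq3$ and $\mu_w\neq3$. Moreover:
\begin{enumerate}
\item The star of $12B$ is $[zw]$, $o|o't|3t't''$ or $o|o't't''|3t$, where $oo'=zw$, $tt't''=T_2$ and $t\in\{a,C\}$.
\item $T_1$ and $T_2$ are not both hinged.
\item If $12B\colon[zw]$, or if $12B\colon w|az|3AC$ and $\mu_w\neq0$, then $T_2$ is hinged.
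\end{enumerate}
\end{lem}

\begin{proof}
If $\mu_w=3$, then $12w$ links $T_3+z$, which is thus exceptional with poles $C,w$ and polar index $(z,3)$. By \eqref{eq:last} for that set, $3Cw\colon[12]$. Then \eqref{eq:plus} gives $r_3^z=+$, so $r_3^w=+$. This is incompatible with $s_3^w=-$. Likewise $\mu_z\neq3$.

Consequently, at $T_2$, the $z$-value of $12w$ and the $w$-value of $12z$ are both $A$. Apply Lemma~\ref{lem:G}(1) to $12B\sim3zw$. Lemma~\ref{lem:side}(3) excludes the fourth form, and Lemma~\ref{lem:side}(2) excludes $t=A$. This proves (1). It follows that $12B$ links $azw$ or $Czw$. If $T_1$ and $T_2$ were hinged, both of these would link $23A$ and $13B$. As $12B$, $23A$, $13B$ have no common vertex, (2) follows.

Suppose (3) fails. In $123B$ the face $13B$ is then empty. The face $123$ is empty, $[az]$ or $[aw]$, since $a|zw|AC$ cannot occur with $[zw]$, and requires $\mu_w=0$. In the second case of (3) it is not $[az]$. Completing the pattern, the face $23B$ is $[zw]$, $w|az|AC$ or $z|aw|AC$. By \eqref{eq:H} and \eqref{eq:last}, $23B\not\sim1zw$. Lemmas~\ref{lem:G}(2) and~\ref{lem:side}(3) then show that $23z$ or $23w$ has $1$-value $a$ at $T_2$. This gives a symbol $+$ at the equatorial index $1$, a contradiction.
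\end{proof}

\begin{lem}\label{lem:noplus}
No symbol $r$ is $+$. Consequently the hypothesis on side triangles in Lemma~\ref{lem:count}\textup{(2)} always holds.
\end{lem}

\begin{proof}
Otherwise we may assume \eqref{eq:last} and $r_3^z=r_3^w=+$. Then
\[
12z\colon C|3a|ABw,\qquad 12w\colon C|3a|ABz.
\]
At both of these triangles, $aBC$ has $A$-value $2$ and $aAC$ has $B$-value $1$. If $3BC\sim12A$, their squares at $A$ would make $12A$ link $3Cw$ and $3Cz$. With $3zw$, this would be three faces of $3Czw$. So $3BC\not\sim12A$, and similarly $3AC\not\sim12B$. The squares of $12w$ now give the following, and those of $12z$ give the same with $z$ and $w$ exchanged.
\begin{itemize}
\item[($\dagger$)] At $12w$, if $3Cz$ has $A$-value $2$ or $w$, then $aCz$ has the same $A$-value. If $3Cz$ has $B$-value $w$, then so does $aCz$.
\end{itemize}
In $3Czw$ the face $3zw$ is $[12]$, and $Czw$ is empty or $[12]$. Apply Lemma~\ref{lem:G}(1), with $T=T_3$, to $3Cz\sim12w$ and $3Cw\sim12z$. Up to symmetry there are three cases.

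\subsection*{Case 1: The faces $3Cz$ and $3Cw$ are empty}
At $12z$ neither $aBC$ nor $3Cw$ has $A$-value $z$. So $12A$ links no triangle of the square, and is an empty face of $12Az$. Likewise it is an empty face of $12Aw$, so $12A\colon[zw]$. Similarly $12B\colon[zw]$. This contradicts Lemma~\ref{lem:last}(2) and (3).

\subsection*{Case 2: $3Cz\colon[12]$, and $3Cw$ is proper with apex $z$}
Then $3Cw$ links $T_3+z$. By Lemmas~\ref{lem:side}(2) and~\ref{lem:square}, the $z$-values of $13w$ and $23w$ at $T_3$ agree. So $\mu_w\neq0$, and we may assume $\mu_w=1$. Now $aCz$ links $12w$, $23w$ and, by ($\dagger$), $12A$. As a face of $aBCz$ it is $2|13|Aw$, while the face $T_1$ is $[1w]$. This fits no pattern.

\subsection*{Case 3: $3Cz\colon1|2t|wt't''$ and $3Cw\colon1|2t't''|zt$, where $tt't''=T_3$}
By Lemma~\ref{lem:side}(3), at $T_3$ the $z$-value of $23w$ is $t$ and the $w$-value of $23z$ is not. So either $t=A$ and $\mu_w=1$, or $t=B$ and $\mu_z=1$. In the first case ($\dagger$) shows that $aCz$ has $A$-value $2$ and $B$-value $w$ at $12w$. Its $3$-value is $1$, because $aCz\sim23w$. In the second case $aCw$ likewise has values $2$, $z$, $1$ at $12z$. Three distinct values are impossible.

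\medskip
For the last assertion, let $T\colon p|O|I$ have a twisted side triangle in $O+I$. Label the exceptional set $Q_{xy}$ so that $T=23z$. The twisted triangle is a nonempty face missing $p$, so $p\neq a$. Thus $23z$ is proper with apex $A$, and one of $r_1^z,s_1^z$ is $+$.
\end{proof}

\begin{lem}\label{lem:nopolar}
No exceptional set has a polar index.
\end{lem}

\begin{proof}
Assume \eqref{eq:last}. By Lemma~\ref{lem:last}(2) we may assume that $T_2$ is not hinged. By Lemma~\ref{lem:count}(2) we may assume that $T_2+z$ has pattern (iii) with common apex $w$. Then $13w$ links $T_2+z$, so $\mu_w=2$. Also $12B$ does not link $T_2+z$. By Lemma~\ref{lem:last}(1) and (3), its star is one of
\[
w|Cz|3aA,\qquad w|ACz|3a,\qquad w|aAz|3C.
\]

In the first two cases $3Cw\sim12B$. By \eqref{eq:plus} and Lemma~\ref{lem:noplus}, $3Cw\not\sim12z$. So $3Cw\sim xBz$ for some $x\in\{1,2\}$. Now $3Cw$ is a side triangle of $T_3$ at $xz$, and both $13w$ and $23w$ have $z$-value $B$ at $T_3$. By Lemma~\ref{lem:side}(4) the apex of $3Cw$ is $z$, contrary to $3Cw\sim12B$.

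In the third case $12B$ is twisted at $3w$. By Lemma~\ref{lem:side}, $2Bz$ has $3$-value $C$ and $w$-value $a$ at $T_2$, so $2Bz\sim3Aw$. But $3Aw$ is a side triangle of $T_1$ at $2z$, and $13w$ has $z$-value $B$ at $T_1$. So $3Aw$ is twisted, contrary to Lemma~\ref{lem:noplus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
All indices of $Q$ are equatorial. There are no arrows, since a derived set has a polar index. So every $\psi_k$ is $0$, and $\varphi=1$.

Suppose that $123\colon[zw]$, and consider $123A$. Its face $23A$ is empty or $[zw]$. Neither of the faces $12A$, $13A$ is $[zw]$ or proper with apex $z$ or $w$. For otherwise, by Lemma~\ref{lem:G}(2), its star would have the form $o|o'ti|t't''$, and the exceptional set $Q_{oi}$ would have a polar index. Hence $23A$ is $[zw]$, and $azw\sim23A$. Likewise $azw$ links $13B$ and $12C$. These three have no common vertex.

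So we may assume that $123\colon z|aw|ABC$ and $\mu_w=0$. The triangle $Bzw$ links neither $T_2+1$ nor $T_2+3$, by Lemmas~\ref{lem:square} and~\ref{lem:nopolar}. So it has apex $2$, and similarly $Czw$ has apex $3$. The set $aBCz$ has the face $[1w]$ and is linked by $123$, so its common apex is $1$. In the square of $123$ at $A$, therefore, $aBz$ and $aCz$ have values in $\{2,3\}$, $Bzw$ has value $1$ or $3$, and $Czw$ has value $1$ or $2$.

If the value depended only on the vertex from $BC$, the faces $aBz$ and $aCz$ of $aBCz$ would be $1|2w|3A$ and $1|3w|2A$. This fits no pattern. So Lemma~\ref{lem:square}(3) holds, and $Bzw$ and $Czw$ have value $1$. By Lemma~\ref{lem:nopolar}, $azw$ links $123A$, and it is $[2A]$ or $[3A]$ there. Its apex thus lies in $23A$. By symmetry it lies in $13B$ and $12C$ too, which is impossible.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

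\begin{thm}\label{thm:fans}
No triangle has a proper star.
\end{thm}

Let $T=abc$ have the star $p|12|345$. By Theorem~\ref{thm:none}, no side triangle is twisted, and no triangle in $12345$ links $T+i$ for $i\in345$. In particular
\begin{equation}\label{eq:apexp}
\text{for $i\in345$, every triangle linking $12i$ contains $p$.}
\end{equation}
Also $12p\not\sim345$. Otherwise $12p$ would have an apex $i\in345$, with $j$ and $k$ in different classes. One class, say that of $k$, would contain at least two vertices of $T$. Then $12p$ would be $[ij]$ or twisted on $T+ij$. It follows that
\begin{equation}\label{eq:hinged}
\text{if $T$ is hinged, then $345\colon1|2p|abc$ or $345\colon2|1p|abc$.}
\end{equation}

Call a triangle $pjk$, with $ijk=345$, \emph{special} if it links $12i$. By Lemma~\ref{lem:G} its star is then $[12]$ or $o|o't|it't''$, and $pjk$ is special precisely when it is $[12]$ or $o|o't|t't''$ as a face of $345p$. By Lemma~\ref{lem:count}(1) the number of special triangles is odd.

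\begin{lem}\label{lem:special}
\begin{enumerate}
\item If $T$ is not hinged, then its special triangle is unique and proper, and both $T+1$ and $T+2$ have pattern \textup{(iii)}.
\item A proper special triangle is hinged.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the face $345$ of $345p$ is empty. The only pattern with an odd number of special faces is then $[ot']$, $[ot'']$, $o|o't|t't''$. All three of these faces link $T+o$, which therefore has pattern (iii) with common apex $p$. Lemma~\ref{lem:count}(2) shows that $T+o'$ has pattern (iii) too.

For (2) let $34p\colon o|o't|5t't''$. By (1) it is enough to show that $34po'$ does not have pattern (iii). If it did, its common apex would be $t$, and the face $[5t]$ could only be $34o'$. But $34o'$ does not link $T+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
By Lemma~\ref{lem:special} we may choose $T$ to be hinged. Label the vertices so that
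\[
abc\colon p|12|345,\qquad 345\colon1|2p|abc,
\]
and so that $34p$ is special. We claim that for $u\in T$,
\begin{equation}\label{eq:u}
12u\sim34p,\quad\text{or else $T-u+5$ is empty or $[12]$ on $1234p$.}
\end{equation}
Indeed, if $12u\not\sim34p$, then $34p$ is proper with classes $o'u$ and $T-u+5$. It is hinged, and \eqref{eq:hinged} applied to $34p$ gives the claim.

Suppose that the square of $T$ at $5$ has constant value $u$. Then $T'=T-u+5$ is $p|12|34$ on $1234p$, so $12u\sim34p$ by \eqref{eq:u}. If $T'\colon p|12|34u$, then \eqref{eq:apexp} for $T'$ contradicts $12u\sim345$. So $T'\colon p|34|12u$. By \eqref{eq:apexp}, $124$ does not link $T'+3$ and $123$ does not link $T'+4$. Hence $T'$ is hinged, by Lemma~\ref{lem:count}(2). But then \eqref{eq:hinged} for $T'$ contradicts $12u\sim34p$.

Since $34p$ does not link $T+5$, Lemma~\ref{lem:square}(3) must hold. Say $12p$ is $[5c]$ on $T+5$. The faces $5ac$ and $5bc$ are $[1p]$ and $[2p]$ in some order, so by \eqref{eq:u} both $12a$ and $12b$ link $34p$.

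Next, $12p\colon[5c]$. Indeed, if $i\in34$ lay in the class of $c$, then $12p$ would be a twisted side triangle of $T$ at $5i$. If $i$ lay in the class of $5$, then as a side triangle of $345$ at $ac$ it would be twisted or $[ac]$. So $12p$ links $345c$, whose faces $35c$ and $45c$ are therefore $[12]$ and $[1p]$. We may take them in this order, so that $12a$ and $12b$ link $35c$.

At $345$, the triangle $12a$ thus has $c$-value $4$ and $p$-value $5$. If $12a\colon3|4c|5bp$, then \eqref{eq:apexp} for $12a$ contradicts $45c\sim12p$. Hence $12a\colon3|5p|4bc$. The face $2ap$ of $12ap$ is empty, by \eqref{eq:apexp} for $345$. So $12a$ is hinged by Lemma~\ref{lem:special}(1), and the star of $4bc$ is $5|3p|12a$ or $p|35|12a$. The first is impossible because $135$ does not link $T+4$. Thus $4bc\sim13p$.

The same argument with $a$ and $b$ exchanged gives $4ac\sim13p$. So $13p$ has two different $4$-values at $T$, a contradiction.
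\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every nonempty star is now a fan, so only patterns (i) and (iii) can occur. Suppose that $abcd$ has pattern (iii), say
\[
bcd\colon[1p],\qquad acd\colon[2p],\qquad abd\colon[3p],\qquad abc\colon[4p].
\]
Then $12p$, $13p$, $23p$ are $[cd]$, $[bd]$, $[ad]$, and completing the pattern of $123p$ gives $123\colon[4d]$. Similarly $124\colon[3c]$. So $4cd$ links $12p$ and $123$, and $3cd$ links $12p$ and $124$. Both are therefore $[12]$, whence $12a\colon[cd]$. Now $12ap$ has two equal faces $12p$ and $12a$, and a third nonempty face $1ap\sim bcd$. This fits no pattern.

So only pattern (i) occurs. A linked pair has the form $e+x\sim f+y$, where $e$ and $f$ are edges, $e+x\colon[f]$ and $f+y\colon[e]$. If $x'$ is any of the three other vertices, then $e+x'\sim f+y$, and pattern (i) for $e+xx'$ gives $e+x'\colon[f]$. We may change $y$ in the same way. Hence the linked pairs are partitioned into families
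\[
\{\,(e+x,\,f+y): x,y\notin e+f,\ x\neq y\,\}.
\]
A $6$-set contains either zero or two members of each family. This contradicts the Conway--Gordon--Sachs theorem.
\end{proof}

\section{An embedding of $K_8$ with no strong link}\label{sec:K8}

\begin{prop}\label{prop:K8}
$K_8$ is not intrinsically strongly linked.
\end{prop}

\begin{proof}
Place vertices $1,\dots,8$ in order round a circle, in general position, and draw the edges as chords. For $i<j<k<l$ let $ik$ pass under $jl$. Given two disjoint triangles, consider the crossings at which the one containing the least vertex is on top. There is exactly one if their vertices alternate. Otherwise there are none, or two of opposite sign. So the linking number is $\pm1$ for alternating triangles and $0$ for the rest.

Now change the crossing of $13$ and $24$. This affects only the pairs $13x$, $24y$. Their linking number becomes $0$ if $x<y$, and $\pm1$ if $x>y$. The triangles with nonempty star are now
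\[
\begin{array}{llll}
136\colon[25]&137\colon2|48|56&138\colon[24]&146\colon5|23|78\\
147\colon8|23|56&157\colon[68]&245\colon[13]&246\colon3|15|78\\
247\colon[38]&257\colon6|18|34&258\colon1|34|67&268\colon[17]\\
357\colon[46]&358\colon4|12|67&368\colon7|12|45&468\colon[57].
\end{array}
\]
Any cycle disjoint from a listed triangle is a sum of triangles, at most one of which contains a chosen apex of its star. So no triangle strongly links a cycle.

It remains to consider two $4$-cycles $C$ and $D$. No $4$-set has all four faces in the list. Hence $C$ is the sum of an unlisted triangle and another triangle, and so $|\link CD|\leq1$.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:K8} together prove Corollary~\ref{cor:main}.

\end{document}
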